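# The Dressed S-Matrix of the 1/sinh² Spin Chain without the Asymptotic Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

## Abstract

The dressed S-matrix of the spin-½ chain with $1/\sinh^2(r)$ exchange has so far been obtained from the asymptotic Bethe Ansatz, whose validity at finite magnon density was an assumption. We derive it from the hamiltonian of the finite ring. For every range of the interaction we construct the antiferromagnetic vacuum, two-spinon triplets and singlets, and polarized states of any fixed even number of spinons as exact levels. Their Bethe roots and energies differ from the asymptotic ones by amounts exponentially small in the length $L$. The energies are evaluated up to $o(1/L)$, the accuracy at which scattering phases become visible. The S-matrix is that of the Heisenberg chain and the Casimir energy corresponds to $c=1$. The vacuum is defined by continuation from the Heisenberg limit; we do not prove that it is the lowest level.

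## 1. Introduction

Essler [1] proposed to test whether the quasiparticles of a long-range model form an ideal gas by computing their dressed S-matrix with Korepin's method [2]. He found constant phases for inverse-square interactions. For the spin chain with $1/\sinh^2(r)$ exchange he found instead the momentum-dependent spinon S-matrix of the Heisenberg chain [3].

That calculation starts from the asymptotic Bethe Ansatz (ABA) of a continuum model [4], freezes the particles, and uses ideal strings. The ABA ignores interactions that wrap around the ring. These carry a factor $e^{-2\kappa L}$, where $1/\kappa$ is the range, but with $L/2$ magnons this factor multiplies exponentially large products. It is therefore not clear that the result is a property of the hamiltonian.

On a ring the model is Inozemtsev's elliptic chain [5]. Its $M$-magnon eigenvectors can be built from elliptic Calogero–Sutherland functions [6,7], at the price of $M(M-1)/2$ auxiliary roots. The resulting equations have been analysed in detail for $M=2$ [8], and proving the validity of the ABA is posed as a problem in [6]. The vacuum energy, the central charge [9] and the thermodynamics [10] have been computed assuming the ABA. Wrapping has been studied in expansions about the nearest-neighbour limit [11]. A rigorous large-volume analysis of real Bethe roots exists for the nearest-neighbour chain [12].

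Here we prove that the ABA is exponentially accurate for the vacuum and its spinon excitations at every $\kappa>0$, and we read the S-matrix off the exact levels. Neither freezing nor the string hypothesis is assumed.

Section 2 collects the one-magnon data. In section 3 we solve the asymptotic equations and show that the solutions are nondegenerate. In section 4 we give exact equations without auxiliary roots and show that they yield eigenvalues for large $\kappa$. Section 5 bounds the wrapping terms and extends this to all $\kappa$. The S-matrix and the precise result are in section 6, and section 7 discusses what remains open.

## 2. The 1/sinh²(r) Chain on a Ring

For even $L$ the antiferromagnetic hamiltonian is

$$H=\frac{\sinh^2\kappa}{\kappa^2}\sum_{j<l}V(j-l)(P_{jl}-1),\qquad V(x)=\sum_{n\in\mathbb Z}\frac{\kappa^2}{\sinh^2\kappa(x+nL)},\tag{2.1}$$

where $P_{jl}$ exchanges two spins. The function $V$ has periods $L$ and $\omega=i\pi/\kappa$. Near zero $V=x^{-2}+V_0+O(x^2)$, with $V_0=-\kappa^2/3+2\kappa^2\sum_{l\ge1}\sinh^{-2}\kappa lL$. The limits $\kappa\to\infty$ and $\kappa\to0$ are the Heisenberg and Haldane–Shastry chains.

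We fix $\kappa_0>0$ and let $\kappa$ range over the compact interval $[\kappa_0,\infty]$. Constants $c,C>0$ and errors for $L\to\infty$ are uniform in $\kappa$ unless $\kappa$ is said to be fixed.

A magnon of momentum $p$ has rapidity $u(p)$ and energy $-\varepsilon(p)$ [5], where

$$u(p)=\tfrac12\cot\tfrac p2+\sum_{n\ge1}\frac{2\sin np}{e^{2\kappa n}-1},\qquad \varepsilon(p)=2\sum_{n\ge1}(1-\cos np)\frac{\sinh^2\kappa}{\sinh^2\kappa n}.\tag{2.2}$$

The rapidity continues meromorphically, with $u(p+2i\kappa)=u(p)-i$ and

$$u(\phi\pm i\kappa)=\xi(\phi)\mp\tfrac i2,\qquad \xi(\phi)=\sum_{n\ge1}\frac{\sin n\phi}{\sinh\kappa n}=\sum_{j\ge0}\frac{\sin\phi}{\cosh(2j+1)\kappa-\cos\phi}.\tag{2.3}$$

Let $\rho$ be the distribution of $\xi(\phi)$ for uniformly distributed real $\phi$. It is an even probability measure on an interval $[-\xi_0,\xi_0]$, which shrinks to a point as $\kappa\to\infty$.

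We write $\bar f(u)=\int_0^uf$ and use the kernels

$$a_n(u)=\frac1{2\pi}\frac{n}{u^2+n^2/4},\qquad s(u)=\frac1{2\cosh\pi u},\qquad G=s*a_1,\qquad \sigma=s*\rho .$$

One has $a_m*a_n=a_{m+n}$. The inverse of $1+a_2*$ is $1-G*$, and it maps $a_1$, $a_2$, $a_1+a_3$ to $s$, $G$, $a_1$. The function $G$ is positive and decreases in $|u|$, with $\int G=\frac12$ and $G(0)=\ln2/\pi$.

In the cylinder $|\mathrm{Im}\,p|<\kappa$ the rapidity has one simple pole, and the boundary is mapped to the segments $[-\xi_0,\xi_0]\pm i/2$. By the argument principle every value off these segments is taken once. Jensen's formula gives the inverse,

$$ip(u)=\int d\rho(\xi)\ln\frac{u-\xi+i/2}{u-\xi-i/2},\qquad p(u)=\pi-2\pi(\bar a_1*\rho)(u)\quad(u\in\mathbb R).\tag{2.4}$$

From (2.2), $\varepsilon'(p)=-2\sinh^2\kappa\,\partial_\kappa u$. Hence $\partial_u\varepsilon=2\sinh^2\kappa\,\partial_\kappa p$, and

$$\varepsilon(p(u))=(a_1*\mathsf e)(u),\qquad \mathsf e(x)=2\sinh^2\kappa\int_{\xi(\phi)\le x}\partial_\kappa\xi\,d\phi .\tag{2.5}$$

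The function $\mathsf e$ is even and supported in $[-\xi_0,\xi_0]$. It is nonnegative because $\partial_\kappa\xi$ and $\xi$ have opposite signs.

One inequality will control all wrapping terms. In the strip $0<\mathrm{Im}\,u<\frac12$ the harmonic function $\mathrm{Im}\,p$ is bounded by $\kappa$, and it vanishes on the real axis. The maximum principle gives $|p'(u)|\le2\kappa$ for real $u$. Since $\sigma+a_2*\sigma=|p'|/2\pi$ and $0<\sigma\le\frac12$, compactness yields

$$\pi\max\sigma\le\kappa-c.\tag{2.6}$$

Finally, for $|\mathrm{Im}\,v|<\frac12$ the equation $\xi(\phi)=v$ has two solutions modulo $2\pi$ in $|\mathrm{Im}\,\phi|<\kappa$. They are $\phi_1=p(v-\frac i2)-i\kappa$ and $\phi_2=p(v+\frac i2)+i\kappa$ off $[-\xi_0,\xi_0]$, and they are real on this interval. The momenta $\phi_1+i\kappa$ and $\phi_2-i\kappa$ form an ideal 2-string. By (2.4), (2.5) and continuity, its energy is $-(a_2*\mathsf e)(v)$ and its momentum is

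$$P(v)=\phi_1+\phi_2=\pi-2\pi(\bar a_2*\rho)(v).$$

For real $v$ we have $|\mathrm{Im}\,\phi_j|=\kappa-\alpha(v)$, where

$$\alpha(v)=\int d\rho(\xi)\ln\Big|\frac{v-\xi+i}{v-\xi}\Big| .\tag{2.7}$$

## 3. Vacuum and Excitations of the Asymptotic Equations

We consider $n_h$ holes, $M_2$ ideal strings $v\pm i/2$, and $M_1=(L-n_h)/2-M_2$ real roots $u_a$. There are two cases.

- $M_2=0$ and $n_h$ is a fixed even number. This includes the vacuum ($n_h=0$) and the triplet ($n_h=2$).
- $M_2=1$ and $n_h=2$. This is the singlet.

The logarithmic ABA equations are $z(u_a)=I_a$ and, for the singlet, $\zeta(v)=0$, where

$$\begin{aligned}z(u)&=L(\bar a_1*\rho)(u)-\sum_b\bar a_2(u-u_b)-M_2(\bar a_1+\bar a_3)(u-v),\\ \zeta(u)&=L(\bar a_2*\rho)(u)-\sum_b(\bar a_1+\bar a_3)(u-u_b).\end{aligned}\tag{3.1}$$

There are $n_v=M_1+n_h$ vacancies $-\frac{n_v-1}2,\dots,\frac{n_v-1}2$, and $z(\pm\infty)=\pm n_v/2$. We fix $d>0$ and leave empty any $n_h$ vacancies $I_h$ with $|I_h|\le(\frac14-d)L$. For the singlet we also require that the two hole numbers have a sum of modulus at least $dL$. The hole rapidities are defined by $z(\beta_h)=I_h$. In this section (3.1) is only a system of equations, and no relation to $H$ is used.

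Let $x_j$ run over roots and holes, and put $N(u)=\frac12\sum_j\mathrm{sgn}(u-x_j)$ and $r=z-N$. Inverting $1+a_2*$, as in the method of nonlinear integral equations [13], turns (3.1) into

$$z=L\bar\sigma+Z+G*r,\qquad Z(u)=\sum_h\bar G(u-\beta_h)-M_2\,\bar a_1(u-v).\tag{3.2}$$

For the singlet it also gives

$$\zeta(u)=\sum_h\bar a_1(u-\beta_h)+(\bar a_2+\bar a_4)(u-v)+(a_1*r)(u).\tag{3.3}$$

*A priori bound.* Let $r$ be any function with $|r|\le0.55$, let $\beta_h$ and $v$ lie in a fixed bounded set, and define $z$ by (3.2). Then $|G*r|\le0.275$ and $|G'*r|\le1.1\,G(0)<0.25$.

Put $T(u)=L\int_{|u|}^\infty\sigma$. For $|u|$ larger than some constant $B$ we have $L\sigma\ge3T$, $|Z'|\le0.01$ and $|Z-Z(\pm\infty)|\le0.01$. On $[-B,B]$ we have $L\sigma\ge cL$. Define $u_*>0$ by $T(u_*)=0.2$. For large $L$ it follows that

$$z'\ge\tfrac12L\sigma\ge0.3\quad(|u|\le u_*),\qquad |z\mp n_v/2|\le0.485\quad(\pm u\ge u_*).\tag{3.4}$$

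So $z$ takes each vacancy value exactly once, inside $(-u_*,u_*)$. The staircase $N$ built from these points satisfies $|z-N|\le\frac12$ everywhere.

Since $z-L\bar\sigma$ and $z'-L\sigma$ are bounded, three further facts follow.

- The holes lie in a bounded set that depends only on $d$ and $\kappa_0$.
- The points $x_j$ are at least $1/D$ apart, with $D=L\max\sigma+C$.
- On compact sets $z-N$ is a sawtooth of period $O(1/L)$ and nearly constant slope over a period. Both $z-N$ and $\frac12(z-N)^2-\frac1{24}$ therefore tend to zero when integrated against any $L^1$ function.

*Existence.* Map $(r,\beta,v)$, with $|r|\le\frac12$, to $r^{\rm new}=z-N$, the new hole positions, and the solution $v^{\rm new}$ of

$$\sum_h\bar a_1(v^{\rm new}-\beta_h^{\rm new})=-(a_1*r^{\rm new})(v).$$

The right side is $o(1)$. We obtain a continuous self-map of a compact convex set, with the weak-$*$ topology on $r$. By Schauder's theorem it has a fixed point, which solves the ABA equations. For the singlet

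$$v=\tfrac12(\beta_1+\beta_2)+o(1),\qquad |v|\ge c.\tag{3.5}$$

*Nondegeneracy.* The Jacobian of the equations in $(u_a,v)$ is symmetric. Its quadratic form is

$$\sum_az'(u_a)y_a^2+\sum_{a,b}a_2(u_a-u_b)y_ay_b+2y_0\sum_a(a_1+a_3)(u_a-v)y_a+\zeta'(v)y_0^2,$$

where the terms with $y_0$ occur only for the singlet. Fourier transformation shows that $\sum a_2y_ay_b+2y_0\sum a_3y_a+a_4(0)y_0^2\ge0$. By (3.3), what remains is

$$\sum_az'(u_a)y_a^2+2y_0\sum_aa_1(u_a-v)y_a+\Big(a_2(0)+\sum_ha_1(v-\beta_h)+o(1)\Big)y_0^2 .$$

Now $\sum_aa_1(u_a-v)^2/z'(u_a)$ tends to $\int a_1^2=a_2(0)$. Indeed it is a Riemann sum on compact sets, and by (3.4) the sum of $1/z'(u_a)$ over any unit interval is bounded. The Jacobian is therefore bounded below by a positive constant.

Start from a solution at $\kappa=\infty$ and continue it by the implicit function theorem. The quantity $\sup|r|$ varies continuously, and whenever it is at most $0.55$ it is at most $\frac12$. Thus we obtain a continuous branch on all of $[\kappa_0,\infty]$ on which the above bounds hold.

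## 4. Exact Equations near the Heisenberg Limit

Put $q=e^{-2\kappa L}$. To a momentum $p$ we attach a linear functional on polynomials $g(w)$,

$$m_p(g)=\sum_{l\in\mathbb Z}(-1)^le^{-ilLp}q^{l(l-1)/2}\,g\big(u(p)+i(l-\tfrac12)\big).\tag{4.1}$$

It changes only by a factor under $p\to p+2i\kappa$. The exact equations for $M$ momenta $p_a$ and $M$ amplitudes $c_a$ are

$$m=\sum_ac_am_{p_a},\qquad m(w^j)=\delta_{j,2M-1}\quad(0\le j\le2M-1).\tag{4.2}$$

With $u_a=u(p_a)$, the associated energy is

$$E=-\sum_a\big[\varepsilon(p_a)+2u_a^2\sinh^2\kappa\big]+\sinh^2\kappa\Big[2m(w^{2M+1})-m(w^{2M})^2+\frac M2-\sum_{l\ge1}\frac{3M}{\sinh^2\kappa lL}\Big].\tag{4.3}$$

At $\kappa=\infty$ only $l=0,1$ survive. Then $m$ is the divided difference on the points $u_a\pm i/2$, and (4.2) reduces to Bethe's equations. Related reformulations of elliptic Bethe equations through Wronskians of theta functions appear in [14].

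We prove the following statement. *Fix $L$. Suppose a solution of (4.2) converges, as $\kappa\to\infty$, to a simple solution of Bethe's equations with finite roots $u_a\ne\pm i/2$. Suppose that in the limit*

$$u_a-u_b\notin i\mathbb Z\quad(a\ne b),\qquad \sum_a(u_a+in_a)^2\ne\sum_au_a^2\quad\Big(0\ne n\in\mathbb Z^M,\ \sum_an_a=0\Big).\tag{4.4}$$

*Then for large $\kappa$ the number (4.3) is an eigenvalue of $H$, with an eigenvector that tends to Bethe's vector.*

Set $k_a=-2i\kappa u_a$ and $\mathcal H=-\frac12\sum_a\partial_a^2+2\sum_{a<b}V(x_a-x_b)$. We use two known facts.

**(A)** $\mathcal H$ belongs to a family of $M$ commuting, permutation-invariant differential operators whose coefficients are polynomials in $V$ and its derivatives. Each joint eigenspace has dimension $M!$. It consists of meromorphic functions with at most simple poles on $x_a-x_b\in L\mathbb Z+\omega\mathbb Z$ [15, sections 3 and 4.2].

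**(B)** For the potential $\kappa^2/\sinh^2\kappa x$, the joint eigenfunction with exponents $k$ is $e^{k\cdot x}$ times a rational function of the $e^{2\kappa x_a}$, bounded as any $x_a\to\pm\infty$. Deep in each Weyl chamber this rational function tends to a common constant times $\prod_{a<b}(u_a-u_b-i\,\mathrm{sgn}(x_a-x_b))$ [16]. If $u_a-u_b\notin i\mathbb Z$, the symmetrized eigenfunction divided by $\prod_{a<b}\sinh^2\kappa(x_a-x_b)$ is a nonzero multiple of the Heckman–Opdam function. The latter equals $1$ at the origin [17].

*A Bloch function.* Order the real parts of the $x_a$ around the ring, with all $M$ gaps larger than $R_*/\kappa$. In the variables $\kappa x_a$ the potential is then $O(e^{-2R_*})$. Consider functions $e^{k\cdot x}f$, where $f$ is $\omega$-periodic in each variable and invariant under a common translation. On these the free eigenvalues are $2\kappa^2\sum(u_a+in_a)^2$, and by (4.4) the one with $n=0$ is simple and isolated.

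For $R_*$ large, analytic perturbation theory gives a holomorphic eigenfunction

$$\psi=e^{k\cdot x}\big(1+O(e^{-2R_*})\big),\qquad \mathcal H\psi=\tilde E\psi,$$

uniformly in large $\kappa$. By simplicity it is a joint eigenfunction, so by (A) it extends meromorphically.

The $M!$ permuted copies of $\psi$ have distinct $\omega$-multipliers and therefore span the joint eigenspace. Translation of $x_a$ by $L$ preserves this space and the multipliers. It thus multiplies $\psi$ by a constant, which we call $e^{k_aL}/Y_a$. As $\kappa\to\infty$ the differential system converges in the variables $\kappa x_a$, so $\psi$ converges locally to the function in (B).

*Colliding the magnons.* Inserting a Laurent series in $\mathcal H\psi=\tilde E\psi$ shows that $\psi$ has no constant term in $x_a-x_b$ at fixed $x_a+x_b$. Symmetrizing in $a,b$ therefore produces a double zero.

Put $t$ in the $a$-th argument of $\psi$, symmetrize over the remaining arguments $y_1,\dots,y_{M-1}$, and divide by $\prod_{j<l}(y_j-y_l)^2$. Near the origin the result has the form

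$$F_a(t;y)=\sum_j\frac{r_j(y)}{t-y_j}+F_a^{\rm reg}(t;y),$$

where $F_a^{\rm reg}$ is holomorphic and $r_j$ has at most simple poles at $y_j=y_l$. The absence of a constant term at $t=y_j$ reads

$$\frac{\partial r_j}{\partial y_j}+2\sum_{l\ne j}\frac{r_j-r_l}{y_j-y_l}=2F_a^{\rm reg}(y_j;y).$$

If $r_j\sim A/(y_j-y_l)$, then $r_l\sim-A/(y_j-y_l)$, and the left side has a double pole with coefficient $3A$. Hence $A=0$. The $r_j$ are thus holomorphic, and $f_a(t)=F_a(t;0)$ has at most a simple pole at $t=0$.

Let $\theta(t)=\sum_l(-1)^lq^{l(l-1)/2}e^{(2l-1)\kappa t}$, so that $V=-(\ln\theta)''$. The product $\theta f_a$ is entire. Its two multipliers determine its Fourier series up to a constant:

$$\theta(t)f_a(t)=c_a'\sum_l(-Y_a)^{-l}q^{l(l-1)/2}\,e^{-2i\kappa t\,(u_a+i(l-\frac12))}.$$

On the other hand $\sum_af_a(t)=t^{2M-2}\mathcal F(t,0,\dots,0)$. Here $\mathcal F$ is the full symmetrization of $\psi$ divided by $\prod(x_a-x_b)^2$. It is holomorphic at the origin, and $\mathcal F(0)\ne0$ for large $\kappa$ by (B). So $\theta\sum f_a$ has a zero of order exactly $2M-1$. After normalization, this is (4.2) with $c_a'$ and $Y_a$ in place of $c_a$ and $e^{iLp_a}$.

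By (B), the coefficients with $l=0,1$ converge as $\kappa\to\infty$ and the others tend to zero. The limits must be the weights of the divided difference. For given $u_a$ and small $q$, (4.2) is a small perturbation of an invertible Vandermonde system for these $2M$ coefficients. Local uniqueness gives $c'_a=c_a$ and $Y_a=e^{iLp_a}$.

To find $\tilde E$, let $K=\sum k_a$, let $X$ be the mean of the $x_a$, and write

$$\mathcal F=\mathcal F(0)\,e^{KX}\Big(1+g_2\sum_a(x_a-X)^2+\dots\Big).$$

The eigenvalue equation at the origin gives

$$\tilde E=-\frac{K^2}{2M}-(M-1)(2M+1)g_2+M(M-1)V_0 .$$

The Taylor expansion of $\theta\sum f_a$ gives

$$K=-i\kappa\,m(w^{2M}),\qquad -\frac{2\kappa^2m(w^{2M+1})}{M(2M+1)}=\frac{K^2}{2M^2}+\frac{M-1}Mg_2-\frac{V_0}2 .$$

Eliminating $g_2$, we obtain

$$\tilde E=\kappa^2\big[2m(w^{2M+1})-m(w^{2M})^2\big]-\tfrac32MV_0.\tag{4.5}$$

*The lattice wave function.* This step is Inozemtsev's [6]; we repeat it in our normalization. The function

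$$\Psi(x)=\sum_{\tau\in S_M}\psi(x_{\tau1},\dots,x_{\tau M})\prod_ae^{(ip_a-k_a)x_{\tau a}}$$

is symmetric and $L$-periodic. Let $\chi_a(t)=\kappa e^{-k_at}\sum_ne^{ip_an}\coth\kappa(t-n)$. The terms in the sum that do not decay are summed geometrically. Because $k_a=-2i\kappa u(p_a)$, there is no constant term at $t=0$:

$$\chi_a=\frac1t+\chi_a^{(1)}t+\dots,\qquad \chi_a^{(1)}=\frac{\kappa^2}3+2\kappa^2u_a^2-\sum_{n\ne0}\frac{\kappa^2e^{ip_an}}{\sinh^2\kappa n}.$$

The function $V(t-x_a)\chi_a(t)\psi(\dots,t,\dots)$ is elliptic in $t$, so its residues sum to zero.

- The residues at empty sites are the hopping terms of $H$.
- The residue at $t=x_a$ is $(\frac12\partial_a^2+V_0+\chi_a^{(1)})\psi$ times the exponential factor.
- The residue at another occupied site $x_b$ is the exponential factor times $V'(x_b-x_a)\,r+\frac12V(x_b-x_a)\,\partial_br$, where $r$ is the residue of $\psi$ there. It changes sign when the two arguments of $\psi$ are exchanged, so it cancels in the sum over $\tau$.

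Adding the diagonal terms of $H$ gives $H\Psi=E\Psi$ with

$$E=\frac{\sinh^2\kappa}{\kappa^2}\tilde E-\sum_a\big[\varepsilon(p_a)+2u_a^2\sinh^2\kappa\big].$$

By (4.5) this is (4.3). The last bracket is elliptic in $p_a$, since $\chi_a$ is unchanged by $p_a\to p_a+2i\kappa$.

It remains to show $\Psi\ne0$. Distinct lattice sites are at least $\kappa$ apart in the variables $\kappa x_a$. For each ordering, $\psi$ is a multiple of the corresponding perturbative solution. The multiples are Fourier coefficients of $\psi$ and converge to the products in (B). So $\Psi$ tends to Bethe's wave function. This is nonzero, because by the Gaudin–Korepin formula [18] its pairing with the dual Bethe vector is a nonzero multiple of the Jacobian of Bethe's equations. The statement is proved.

## 5. Wrapping Corrections

We now solve (4.2), with $M=M_1+2M_2$, near the branch of section 3. The real roots and $v$ are allowed to move by at most $L^{-2}$ in the complex plane.

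Let $R(w)=\prod_a(w-u_a)$, the product over the $M_1$ real roots. On the ABA solution these roots are at least $1/D$ apart. Comparison with an integral gives $\partial_y\ln|R(x+iy)|\le\pi D+1/y$, so

$$\frac{|R(x+iy')|}{y'}\le e^{\pi D(y'-y)}\,\frac{|R(x+iy)|}{y}\qquad(y'>y>0).\tag{5.1}$$

For $x=u_a$ and $y\to0$ the last quotient is $|R'(u_a)|$. The allowed displacements change the values used below by bounded factors.

*The complex pair.* For $|v|<\xi_0$ the string sits on the cuts of $p(u)$, so we need suitable coordinates for it. Define

$$\gamma(v)=\int dx\,\sigma(x)\ln\Big|\frac{v-x+3i/2}{v-x+i/2}\Big| .$$

Fourier transformation of this and of (2.7) gives

$$\alpha(v)-\gamma(v)=\int d\rho(\xi)\ln\coth\frac{\pi|v-\xi|}2\ge2\Lambda,\tag{5.2}$$

with a constant $\Lambda>0$. We evaluate $\alpha$ and $\gamma$ on the ABA solution and put $\varrho=e^{-(\alpha-\Lambda)L}$.

Let $b$ be a new unknown with $|b|\le Ce^{\gamma L}$, so that $|b|\varrho\le Ce^{-\Lambda L}$. Define $\phi_1,\phi_2$ as the two solutions of

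$$\xi(\phi)=v+b\,q^{1/2}\sin(L\phi-\Theta),\qquad 2\Theta=L(\phi_1+\phi_2),\tag{5.3}$$

in the strip $|\mathrm{Im}\,\phi|\le\kappa-\alpha+\Lambda$.

On the boundary of this strip $|\xi-v|\ge c$. This remains true as $\kappa\to\infty$, because $|v|\ge c$ keeps $\alpha$ finite. The last term of the first equation is $O(|b|\varrho)$, so Rouché's theorem gives exactly two zeros. Their symmetric functions are contour integrals, hence holomorphic in the parameters. The second equation is then a contraction for $\Theta$, and

$$\Theta=\Theta_0+O(L|b|\varrho),\qquad \Theta_0=\tfrac12LP(v).$$

Put $\vartheta=\frac L2(\phi_1-\phi_2)$ and $\eta=b\,q^{1/2}\sin\vartheta=O(|b|\varrho)$. Then $\xi(\phi_{1,2})=v\pm\eta$. Up to factors, the functionals (4.1) for the momenta $\phi_1+i\kappa$ and $\phi_2-i\kappa$ are

$$m_\pm(g)=\sum_l(-1)^le^{-il(\Theta\pm\vartheta)}q^{l^2/2}g(v\pm\eta+il).$$

We let the pair contribute $c_em_e+c_om_o$ to $m$, where

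$$m_e=\frac{m_++m_-}2,\qquad m_o=\frac{m_+-m_-}{2q^{1/2}\sin\vartheta}.$$

Both are even in $\vartheta$ and therefore holomorphic in $(v,b)$. Their principal parts are defined as

$$m_e(g)\simeq g(v),\qquad m_o(g)\simeq b\,g'(v)+ie^{-i\Theta_0}g(v+i)-ie^{i\Theta_0}g(v-i).$$

For a real root the principal part consists of the terms $l=0,1$ of (4.1).

*The equations.* Let $\Omega$ be the monic polynomial of degree $2M$ with zeros $u_a\pm i/2$ and, for the singlet, $v\pm i$ and a double zero at $v$. In that case write $\Omega=(w-v)^2\Omega_1$. We test (4.2) on the basis formed by $\Omega_1$ and the polynomials $\Omega/(w-w_\nu)$, with $w_\nu$ a zero of $\Omega$. The principal parts give

$$\begin{aligned}c_a\Omega'(u_a-\tfrac i2)&=1,&-c_ae^{-iLp(u_a)}\Omega'(u_a+\tfrac i2)&=1,\\ -ic_oe^{i\Theta_0}\Omega'(v-i)&=1,& ic_oe^{-i\Theta_0}\Omega'(v+i)&=1,\\ c_ob\,\Omega_1(v)&=1,& c_e\Omega_1(v)+c_ob\,\Omega_1'(v)&=0.\end{aligned}\tag{5.4}$$

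The quotients of the two equations in each of the first two lines are the exponentiated ABA equations.

As coordinates replacing $c_a,c_o,b,c_e$ we use the three left sides in the first column and the last left side in the second. We keep them within $\frac12$ of their values in (5.4). Let $R_l=|R(v+il+\frac i2)R(v+il-\frac i2)|$, evaluated on the ABA solution. On this polydisc

$$|c_o|\asymp1/R_1,\qquad |c_e|\le CL/R_0,\qquad |b|\asymp R_1/R_0\asymp e^{\gamma L}.$$

The last estimate holds because $N-L\bar\sigma$ is bounded.

We now bound the omitted terms. For a real root, (5.1) bounds the terms with indices $l\ge2$ and $1-l$ by

$$(CLl)^C\,q^{l(l-1)/2}e^{2\pi D(l-1)}=(CLl)^C\,e^{-(l-1)(l\kappa L-2\pi D)}.\tag{5.5}$$

By (2.6), $2\kappa L-2\pi D\ge cL$. The sum over $l$ and over all real roots is therefore exponentially small.

For the pair, $q^{1/2}|e^{\pm i\vartheta}|\le C\varrho$. For $l\ge1$ this gives

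$$q^{l^2/2}|\cos l\vartheta|\le(C\varrho)^lq^{l(l-1)/2},\qquad q^{(l^2-1)/2}\Big|\frac{\sin l\vartheta}{\sin\vartheta}\Big|\le l(C\varrho)^{l-1}q^{l(l-1)/2}.$$

Near $v+il$ a test polynomial and its first three derivatives are at most $(L+L|l|)^CR_l$. The terms with $|l|\ge2$ thus obey a bound of the form (5.5), again by (5.1).

The omitted parts of the terms $l=0,\pm1$ are bounded by a power of $L$ times $|\eta|$, $|\Theta-\Theta_0|$ or $|b|\varrho$. For example, the terms $l=\pm1$ of $m_e$ have size $L^C|c_e|\varrho R_1\le L^{C'}|b|\varrho$. All of these are exponentially small by (5.2).

Thus (4.2) is (5.4) plus a holomorphic remainder of size $O(e^{-cL})$. By section 3, the inverse Jacobian of (5.4) is bounded by a power of $L$, and so are its second derivatives. Cauchy's estimates and the contraction principle give a locally unique solution of (4.2) within $O(e^{-cL})$ of the ABA solution. Its Jacobian is invertible. It is therefore real-analytic in $\kappa\in[\kappa_0,\infty)$. In terms of the momenta it is also continuous at $\kappa=\infty$.

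*From large $\kappa$ to all $\kappa$.* We check the hypotheses of section 4. At $\kappa=\infty$ we have $|q^{1/2}\sin\vartheta|\asymp e^{-\alpha L}$. So $\eta\ne0$, and $(v,b)$ are holomorphic coordinates for the complex roots $u_\pm\approx v\pm i/2$. The limit is thus a simple solution of Bethe's equations, and it satisfies the first condition in (4.4).

For the second condition,

$$\mathrm{Re}\Big[\sum u_a^2-\sum(u_a+in_a)^2\Big]=\big(1+O(e^{-cL})\big)\sum n_a^2+n_+-n_-,$$

where $n_\pm$ belong to the complex roots and are absent if $M_2=0$. This can vanish only for $n_\pm=\mp1$ with all other $n_a=0$. In that case the bracket equals $2i(u_+-u_--i)\ne0$.

So for large $\kappa$, (4.3) is an eigenvalue of $H$. Project the eigenvector onto the highest-weight states with the spin and momentum of the limiting Bethe vector. The projection is nonzero for large $\kappa$. On this subspace $\det(H-E)$ is a real-analytic function of $\kappa$ that vanishes for large $\kappa$. It therefore vanishes for all $\kappa\ge\kappa_0$.

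From now on $\kappa$ is fixed. The principal parts vanish on $\Omega$ and $w\Omega$, so the estimates above give $m(\Omega),\,m(w\Omega)=O(e^{-cL})$. Hence $2m(w^{2M+1})-m(w^{2M})^2$ equals the sum of the squared zeros of $\Omega$, up to an exponentially small error. Inserting this in (4.3) yields

$$E=-\sum_a(a_1*\mathsf e)(u_a)-M_2(a_2*\mathsf e)(v)+O(e^{-cL}),\tag{5.6}$$

where $u_a$ and $v$ are the real solution of section 3.

## 6. Dressed S-Matrix

Define the spinon momentum and energy by

$$p_s(\beta)=\frac\pi2+2\pi\bar\sigma(\beta)\in(0,\pi),\qquad \varepsilon_s(\beta)=(s*\mathsf e)(\beta)>0 .$$

Evaluate (3.2) at a hole, and use (3.5) together with $G*r\to0$. Up to $o(1)$ this gives

$$Lp_s(\beta_j)=2\pi\Big(I_j+\frac L4\Big)+\sum_{l\ne j}\delta(\beta_j-\beta_l),\tag{6.1}$$

where $j,l$ label the holes. Here $\delta=\delta_T$ if $M_2=0$ and $\delta=\delta_S$ for the singlet, with

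$$\delta_T(\mu)=-2\pi\bar G(\mu)=i\ln\frac{\Gamma(1+\frac{i\mu}2)\Gamma(\frac12-\frac{i\mu}2)}{\Gamma(1-\frac{i\mu}2)\Gamma(\frac12+\frac{i\mu}2)},\qquad \delta_S(\mu)=\delta_T(\mu)+2\arctan\mu .\tag{6.2}$$

Since $p_s'\ge c$ on compact sets, the holes are within $o(1/L)$ of the exact solution of (6.1). Summing the ABA equations gives the total momentum $\pi L/2+\sum_jp_s(\beta_j)$ modulo $2\pi$, evaluated on that exact solution.

The phases (6.2) change the energy at order $1/L$. The ends of the Fermi sea contribute at the same order, so we must evaluate their effect as well. Inserting $N=z-r$ and (3.2) into (5.6), we find that the string energy cancels and

$$E=Le_\infty+\sum_j\varepsilon_s(\beta_j)-\int\varepsilon_s'\,r\,du+O(e^{-cL}),\qquad e_\infty=-\int\sigma\,(a_1*\mathsf e)\,du .$$

The velocity $\mathsf v=\varepsilon_s'/p_s'$ tends exponentially fast to $\pm v_s$ as $u\to\mp\infty$, and $\mathsf v'$ is integrable. The asymptotics of $s$ and (2.5) give

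$$v_s=-\frac{2\sinh^2\kappa}\pi\,\partial_\kappa\ln\int_0^{2\pi}e^{\pi\xi(\phi)}d\phi .$$

By (3.2),

$$\int\varepsilon_s'\,r\,du=\frac{2\pi}L\int\mathsf v\,(z'-Z'-G'*r)\,r\,du .$$

We treat the three terms in turn, using the antisymmetry argument of [13] for the last.

- The function $\frac12r^2-\frac1{24}$ is continuous, has derivative $z'r$, equals $-\frac1{24}$ at $\pm\infty$, and tends weakly to zero. Integration by parts gives $\int\mathsf v\,z'r=v_s/12+o(1)$.
- The term with $Z'$ is $o(1)$, because $r$ tends weakly to zero.
- As $G'$ is odd, $\int\mathsf v\,r\,(G'*r)=\frac12\iint(\mathsf v(u)-\mathsf v(u'))\,G'(u-u')\,r(u)r(u')$. The kernel is integrable on $\mathbb R^2$, since $\mathsf v'$ and $uG'(u)$ are integrable. So this term is $o(1)$ too.

The integral is therefore $\pi v_s/6L+o(1/L)$, the same for all the states considered. Altogether we have proved the following.

**Result.** *Fix $\kappa>0$, $d>0$ and an even $n_h\ge0$. For all sufficiently large even $L$, and every choice of hole numbers allowed in section 3, the hamiltonian (2.1) has a level $E$ with these properties.*

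1. *It is given exactly by (4.2) and (4.3). It continues analytically over $[\kappa,\infty)$ to a Bethe state of the Heisenberg chain with the same quantum numbers.*
2. *Its Bethe roots and its energy differ from those of the ABA by $O(e^{-cL})$.*
3. *It has spin $n_h/2-M_2$, momentum $\pi L/2+\sum_jp_s(\beta_j)$, and energy*

$$E=Le_\infty-\frac{\pi v_s}{6L}+\sum_{j=1}^{n_h}\varepsilon_s(\beta_j)+o(1/L),\tag{6.3}$$

*where the $\beta_j$ solve (6.1) with the phases (6.2). The errors are uniform in the hole numbers.*

For two spinons, $I_j+L/4$ is an integer in the triplet and half an odd integer in the singlet. Both cases of (6.1) then take the form $e^{iLp_s(\beta_1)}=-S(\beta_1-\beta_2)$, with

$$S(\mu)=-\frac{\Gamma(\frac{1+i\mu}2)\,\Gamma(1-\frac{i\mu}2)}{\Gamma(\frac{1-i\mu}2)\,\Gamma(1+\frac{i\mu}2)}\;\frac{\mu+i\mathcal P}{\mu+i},\tag{6.4}$$

where $\mathcal P$ exchanges the spinon spins. This is the Faddeev–Takhtajan S-matrix [3], in the sign convention of [1], for every $\kappa$. For polarized states (6.1) also shows that the many-spinon phase is a sum of two-body phases.

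As $\kappa\to\infty$ we recover $\varepsilon_s=\pi\sin p_s$ and $e_\infty=-2\ln2$. As $\kappa\to0$, taken after $L\to\infty$, we have $\kappa\xi\to(\pi-\phi)/2$ on $(0,2\pi)$. Hence $\kappa\beta\to p_s-\pi/2$ and $\varepsilon_s\to p_s(\pi-p_s)$. The relative rapidity grows like $(p_{s,1}-p_{s,2})/\kappa$, and for $p_{s,1}>p_{s,2}$ the matrix (6.4) tends to $i$ times the identity. This is the constant Haldane–Shastry phase found in [1].

## 7. Discussion

The interacting spinon S-matrix of the $1/\sinh^2(r)$ chain is a property of the exact levels of the finite ring, at every range of the interaction. The ABA survives at half filling for two quantitative reasons. By (2.6), the density of rapidities is too low for products over magnons to overcome the wrapping factor. By (5.2), the deviation of the singlet string is exponentially small, even when the string lies on the cuts of $p(u)$. The term $-\pi v_s/6L$ in (6.3) is the Casimir energy of central charge one, previously obtained within the ABA [9].

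The S-matrix is defined here by finite-volume quantization, as in [1,2], and its overall sign is a convention. We have excluded holes near the ends of the Fermi sea, and singlets whose spinon momenta sum to nearly $\pi$. Since $d$ is arbitrary, every relative rapidity is still covered.

Two questions remain open here. Our vacuum continues a Heisenberg state with the quantum numbers of the antiferromagnetic ground state, and each of its spinons has positive energy. We have not shown that no other level lies below it; [1] assumes this as well. Secondly, the conjecture of [1] that the $SU(N)$ chain has the nearest-neighbour S-matrix would require a nested version of (4.2), which we have not derived.
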